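# Strong gravitational lensing by five-dimensional charged, equally rotating black holes at arbitrary inclination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the strong lensing problem of the Cvetič–Lü–Pope black holes, with one or three charges, for light rays of every inclination and without a slow-rotation expansion. The edge of the shadow is shown to obey a differential identity that contains neither the mass, the charges nor the spin. It expresses the strong deflection coefficient $\bar a$, and hence the Lyapunov exponent, through the slope and curvature of the shadow. It also forces the precession of the photon orbits to increase strictly with the cosine of their inclination. We derive the exact five-dimensional lens equation and obtain the positions, magnifications and time delays of the relativistic images. The images of a generic point source lie in one plane of the three-dimensional screen and accumulate on a whole closed curve. For any nonzero rotation, the number of images of order $n$ grows linearly in $n$, and the number received within a time $T$ grows as $T^2$. Both coefficients are given explicitly.

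## I. Introduction

Light that passes close to a black hole can circle it many times and form a sequence of relativistic images [1, 2]. Bozza's strong deflection limit describes these images through a logarithmic divergence of the deflection angle [3]. The method has been extended to time delays [4] and to finite distances [5]. For the Kerr black hole, Gralla and Lupsasca characterized each photon orbit by an instability exponent, a rotation angle and a delay [6]. Rotation also makes the caustics wind around the black hole, which creates additional images [7]. Zhu recently found that their number grows linearly with the image order for equatorial sources in Kerr spacetime [8].

In five dimensions, strong lensing has been studied for the Tangherlini solution [9] and for planar rays of the Myers–Perry solution [10]. Spherical photon orbits of uncharged, equally rotating AdS black holes were found to be unstable in a parameter scan [11]. Shadows were obtained for charged black holes in Ref. [12], and the full three-dimensional shadow of the equally rotating Myers–Perry black hole in Ref. [13]. Most recently, Sarıoğlu integrated the geodesics of the general three-charge AdS black hole in Weierstrass functions and constructed the boundary of its shadow [14]. These works on rotating black holes do not determine the set of rays that joins a general source to a general observer.

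The closest work is that of Ali, Kaushal and Liu [15] on the Cvetič–Lü–Pope (CLP) black hole [16]. They considered equatorial rays with $L_\psi=0$, located the photon sphere numerically in the rotating case, and assumed the four-dimensional Ohanian lens equation. They left the five-dimensional lens equation open and expected it to bring only small corrections.

Here we remove these restrictions and include the three-charge solution [17, 18]. Let $u$ be the impact parameter and $\lambda$ its component along the direction of rotation. Our central result is that the edge $u=u_s(\lambda)$ of the shadow satisfies

$$
\Big(1-\frac{u_s^2}{L^2}\Big)u_s\frac{d^2u_s}{d\lambda^2}=-(1+4\bar a^2)\Big(\frac{du_s}{d\lambda}\Big)^2<0, \tag{1}
$$

where $L$ is the AdS radius. The shadow therefore determines the instability of every photon orbit. We have not found this relation in the literature, even for the Myers–Perry black hole. The strict inequality in Eq. (1) is what allows us to count the solutions of the exact lens equation throughout the family. The outcome differs qualitatively from the Ohanian picture of one image per half turn.

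Section II presents the metrics. Section III derives Eq. (1) and the deflection angles. Section IV treats the lens equation and the images, Section V treats the time delay, and Section VI concludes.

## II. The charged, equally rotating black hole solutions

Both CLP families can be written as

$$
ds^2=P^{1/3}\Big[-\frac{\Delta}{H}dt^2+\frac{dx^2}{4\Delta}+\frac14d\Omega_2^2+\frac HP\Big(d\psi+\frac12\cos\theta\,d\phi-\frac wH dt\Big)^2\Big], \tag{2}
$$

where $\psi$ has period $2\pi$, all functions are polynomials in $x$, and

$$
H=P+k,\qquad \Delta=\Delta_0+\frac H{L^2},\qquad v=v_0+\frac k{L^2}. \tag{3}
$$

The auxiliary function $v$ will appear in the inverse metric. For the solution studied in Ref. [15] one has $x=r^2$ and

$$
\begin{gathered}
P=x^3,\qquad v_0=j^2m,\qquad k=j^2(mx-q^2),\\
w=j[(m-q)x-q^2],\qquad \Delta_0=(x+q)^2-mx+v_0 .
\end{gathered}\tag{4}
$$

The three-charge solution is given in Eqs. (3.3)–(3.6) of Ref. [18]. We rename the parameters $(2m,a)$ used there as $(m,j)$. With charge parameters $s_i$, put $\Pi_s=s_1s_2s_3$ and $\Pi_c=\prod_i(1+s_i^2)^{1/2}$. Then $x=r^2+\frac m3\sum_i s_i^2$ and

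$$
\begin{gathered}
P=\prod_i(r^2+ms_i^2),\qquad v_0=j^2m,\qquad \Delta_0=r^4-mr^2+v_0,\\
w=jm[(\Pi_c-\Pi_s)r^2+m\Pi_s],\\
k=v_0\Big[r^2+2m\Pi_s(\Pi_c-\Pi_s)-m\sum_{i<l}s_i^2s_l^2\Big].
\end{gathered}\tag{5}
$$

A prime will denote $\partial/\partial x$. In both cases $P$ is a monic cubic with no quadratic term and $\Delta_0$ is a monic quadratic. Consequently

$$
H''=6x,\qquad \Delta''=2+\frac{6x}{L^2},\qquad k''=v''=w''=0,\qquad k'=v_0 . \tag{6}
$$

Both families also satisfy

$$
Hv-w^2=k\Delta , \tag{7}
$$

which by Eq. (3) is equivalent to $v_0P-w^2=k(\Delta_0-v_0)$. For Eq. (4), this reads $mx^3-(K-qx)^2=K(x^2+2qx-K)$ with $K=mx-q^2$, and it holds on expansion. For Eq. (5), both sides are cubics in $r^2$ that vanish at $r^2=0$ and $r^2=m$ and have equal cubic and linear coefficients.

We make the following assumptions throughout.

i) The black hole rotates, $v_0\ne0$, and $0<L\le\infty$.

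ii) The horizon lies at the largest zero $x_+$ of $\Delta$, and $P,H>0$ for $x\ge x_+$. This excludes naked singularities and closed timelike curves. The zeros of $P$ are real and sum to zero, so $x_+>0$.

iii) Either $x_+$ is a simple zero, or the horizon angular velocity $\Omega_+=w(x_+)/H(x_+)$ obeys $|\Omega_+|\le1/L$.

These conditions admit every regular nonextremal rotating member of the two families. They also admit the supersymmetric AdS black holes, for which $|\Omega_+|=1/L$ [18].

## III. Deflection angle and shadow at arbitrary inclination

Let $E=-p_t$ and $\ell=p_\psi$, and let $J$ be the norm of the angular part of the momentum in the unit round metric of $S^3$. These three quantities are conserved and Poisson commute. Inverting Eq. (2) and using Eq. (7) gives

$$
P^{1/3}g^{ab}p_ap_b=4\Delta p_x^2-\frac{\mathcal R}{\Delta},\qquad
\mathcal R=E^2H-2E\ell w+\ell^2v-J^2\Delta . \tag{8}
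$$

The flow generated by $J$ moves the photon through an angle $\alpha$ along a great circle. The flow generated by $\ell$ rotates that circle through an angle $\beta$ along the Hopf fibres. This factorization is familiar from geodesics of squashed three-spheres [19]. Rays with $J=0$ have no turning point and do not wind, so we take $J>0$ and define

$$
u=\frac JE,\qquad \lambda=\frac\ell E,\qquad c=\frac\ell J\in[-1,1],\qquad \kappa=1-\frac{u^2}{L^2}.
$$

Thus $c$ is the cosine of the inclination. Hamilton's equations become

$$
\Big(\frac{dx}{d\alpha}\Big)^2=\frac{4R}{u^2},\qquad
\frac{d\beta}{d\alpha}=\frac{w-\lambda v}{u\Delta},\qquad
\frac{dt}{d\alpha}=\frac{H-\lambda w}{u\Delta}, \tag{9}
$$

$$
R=H-2\lambda w+\lambda^2v-u^2\Delta=\kappa x^3-u^2x^2+\dots \tag{10}
$$

We first locate the orbits of constant radius. Set $J=1$ for the moment. Equation (7) gives $\mathcal R=H(E-F_+)(E-F_-)$ with

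$$
F_\pm(x,c)=\frac{cw\pm\sqrt{\Delta\,(H-c^2k)}}{H}, \tag{11}
$$

where $H-c^2k=(1-c^2)H+c^2P>0$. Future-directed rays have $EH>cw$, and hence $E\ge F_+$. Spherical photon orbits correspond to the critical points of $F_+$.

At large $x$,

$$
F_+=\big[L^{-2}+x^{-1}+O(x^{-2})\big]^{1/2}+O(x^{-2}),
$$

so $F_+$ tends to $1/L$ from above. By assumption iii), either $F_+$ increases just outside the horizon, or $F_+(x_+)=c\,\Omega_+\le1/L$. In both cases $F_+$ attains a maximum larger than $1/L$ in $x>x_+$.

Now let $x_s>x_+$ be any critical point and put $E=F_+(x_s)$, so that $\mathcal R$ has a double zero there. The function $\mathcal R''=6(E^2-L^{-2})x-2$ is affine and negative at $x=0$. If $\mathcal R''(x_s)\le0$, then $\mathcal R$ is strictly concave on $[x_+,x_s]$, which forces $\mathcal R(x_+)<0$. This is impossible, because $\mathcal R=H(E-c\,\Omega_+)^2$ at the horizon. Therefore

$$
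0<\mathcal R''(x_s)=-H(F_+-F_-)F_+'' .
$$

Every critical point is thus a nondegenerate maximum, so there is only one.

Each inclination therefore has a unique photon radius $x_s(c)$, which is analytic in $c$ by the implicit function theorem. The orbit is unstable, and its impact parameter $u_s=1/F_+(x_s)$ satisfies $0<u_s<L$. On this orbit we define

$$
\bar a=\frac{u}{\sqrt{2R''}},\qquad
\delta=\frac{w-\lambda v}{u\Delta},\qquad
\tau=\frac{H-\lambda w}{u\Delta}>0 . \tag{12}
$$

By Eq. (9), $\delta$ and $\tau$ are the precession and the elapsed time per unit $\alpha$, and radial deviations grow as $e^{\alpha/\bar a}$. These are the analogues of the three Kerr parameters of Ref. [6].

To relate them, introduce

$$
p=w-\lambda v,\qquad y=\frac p\Delta,\qquad z=k-u^2v=\kappa k-u^2v_0 .
$$

The equation $R=0$ gives $\tau=u_s+\lambda\delta$. Differentiating it along the family of orbits, where $R'=0$ and $\partial_\lambda R=-2p$, gives $du_s=-\delta\,d\lambda$. Together with $\lambda=cu_s$ this yields $d\lambda/dc=u_s^2/\tau>0$. We may therefore label the orbits by $\lambda$. Writing a dot for $d/d\lambda$, we have

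$$
\delta=-\dot u_s,\qquad \tau=u_s-\lambda\dot u_s . \tag{13}
$$

Such relations between a shadow and the orbital frequencies follow from the Hamiltonian structure alone; compare Ref. [20] for Kerr. The relation for $\bar a$ needs the special properties (6) and (7).

Equation (7) can be rewritten as

$$
\frac{vR}{\Delta}=\frac{p^2}{\Delta}+z, \tag{14}
$$

where $p$ and $z$ are affine in $x$. From $(y\Delta)''=0$ one finds $(p^2/\Delta)''=2\Delta y'^2-\Delta''y^2$. Differentiating Eq. (14) twice at the double zero of $R$ then gives

$$
vR''=2\Delta^2y'^2-\Delta\Delta''y^2 . \tag{15}
$$

Next we differentiate $R'=0$ along the family. Since $y=u_s\delta=-u_s\dot u_s$ on the orbit,

$$
R''\dot x_s=2p'+2u_s\dot u_s\Delta'=2\Delta y' .
$$

Combining this with Eq. (15), the terms in $y'$ cancel:

$$
\frac{d}{d\lambda}(u_s\delta)=-\frac v\Delta+y'\dot x_s=\frac{\Delta''}{R''}\,u_s^2\delta^2 . \tag{16}
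$$

The left side equals $u_s\dot\delta-\delta^2$, and $R''+u_s^2\Delta''=H''=6x_s$. Hence $u_s\dot\delta=6x_s\delta^2/R''$. Finally, $R''=6\kappa x_s-2u_s^2$ and Eq. (12) give $6x_s/R''=(1+4\bar a^2)/\kappa$. We obtain

$$
\kappa\,u_s\dot\delta=(1+4\bar a^2)\,\delta^2 . \tag{17}
$$

The precession never vanishes. Indeed, if $p(x_s)=0$, then $p^2/\Delta$ and $vR/\Delta$ both vanish to second order at $x_s$. By Eq. (14) so does $z$, which contradicts $z'=\kappa v_0\neq0$. With Eq. (13), this proves Eq. (1), including the strict inequality. In terms of the inclination,

$$
\frac{d\delta}{dc}=\frac{(1+4\bar a^2)\,u_s\,\delta^2}{\kappa\,\tau}>0\qquad(-1\le c\le1). \tag{18}
$$

On the observer's three-dimensional screen, a ray is represented by

$$
\mathbf X=u\big(\sqrt{1-c^2}\cos\chi,\ \sqrt{1-c^2}\sin\chi,\ c\big),
$$

where $\chi$ is the azimuth of its momentum about the Hopf direction. The shadow is the set $|\mathbf X|\le u_s(X_3)$, which is convex because $\ddot u_s<0$. Given $L$, Eqs. (1) and (13) recover $\bar a$, $\delta$ and $\tau$ from the edge of this set. They also give the Lyapunov exponent $1/(\bar a\tau)$ and the photon radius

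$$
x_s=\frac{u_s^2(1+4\bar a^2)}{12\kappa\bar a^2}.
$$

As a check, take Eq. (4) with $m=1$, $q=0$ and $L=\infty$. In our variables the shadow of Ref. [13] is

$$
u_s^2=x+\frac{\Delta}{(\sqrt{2x}-1)^2},\qquad j\lambda=x-\frac{\Delta}{\sqrt{2x}-1}.
$$

Differentiation gives $-u_s\dot u_s=j/(\sqrt{2x}-1)$. Both sides of Eq. (16) then equal $j^2/[2x(\sqrt{2x}-1)^2-\Delta]$.

We now turn to the deflection. Place a static emitter and a static observer at finite radii $x_e,x_o>\max_c x_s(c)$, outside any ergoregion. We consider rays that do not reflect from the AdS boundary. A ray that crosses $x_s$ inwards has $E>\max F_+$ and never returns. A connecting ray therefore stays in $x>x_s$, where $F_+$ decreases, and it has at most one turning point.

Suppose its smallest radius obeys $x_m\ge x_s+\epsilon$. With $J=1$,

$$
E-F_+(x)\ge F_+(x_m)-F_+(x)\ge C_\epsilon(x-x_m),\qquad C_\epsilon>0,
$$

while $H(E-F_-)\ge2\sqrt{\Delta(H-c^2k)}$ is bounded below. Hence $\alpha=\int|dx|/(2\sqrt{\mathcal R})$ is bounded, uniformly in $c$. Every ray with large $\alpha$ thus turns close to $x_s$, and

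$$
\eta=u/u_s(c)-1
$$

is small and positive.

For such rays, factor $R=\kappa(x-x_1)[(x-\bar x)^2-d^2]$. The root $x_1$ is simple, so $x_1$, $\bar x$ and $d^2$ are analytic in $(\eta,c)$. At $\eta=0$ we have $x_1=u_s^2/\kappa-2x_s$ and $D\equiv x_s-x_1=R''/(2\kappa)>0$. At fixed $c$, $\partial_\eta R=-2u_s\tau\Delta$ on the orbit, which gives

$$
d^2=\frac{2u_s\tau\Delta(x_s)}{\kappa D}\,\eta+O(\eta^2). \tag{19}
$$

With $\xi=x-\bar x$, each leg of the ray contributes to $\alpha$, $\beta$ and $t$ an integral $\int_d^{\xi_*}f(\xi)\,d\xi/\sqrt{\xi^2-d^2}$, where $f$ is analytic in $(\xi,\eta,c)$. Split it at a fixed small $Y$ inside the radius of convergence of $f$. The outer part is analytic in $(\eta,c)$. The inner moments $I_i=\int_d^Y\xi^i\,d\xi/\sqrt{\xi^2-d^2}$ obey

$$
\begin{gathered}
I_0=\ln\frac{Y+\sqrt{Y^2-d^2}}{d},\qquad I_1=\sqrt{Y^2-d^2},\\
iI_i=Y^{i-1}I_1+(i-1)d^2I_{i-2}.
\end{gathered}
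$$

By induction, $I_i=A_i\ln d+B_i$, where $A_i$ and $B_i$ are analytic in $d^2$ and bounded by $CY^i$ for complex $|d|\le Y/2$. The Taylor series of $f$ can therefore be integrated term by term. Each integral has the form $A\ln\eta+B$, with $A$ and $B$ analytic in $(\eta,c)$. Their values at $\eta=0$ follow from the usual subtraction [3, 5], which gives

$$
f(0)\ln\frac{2\xi_*}{d}+\int_0^{\xi_*}\frac{f(\xi)-f(0)}{\xi}\,d\xi+o(1).
$$

For $\alpha$ the limiting function is $f=\bar a\sqrt{D/(D+\xi)}$, and one leg gives $\bar a\ln(8D\Lambda/d)$ with

$$
\Lambda(x)=\frac{\sqrt{x-x_1}-\sqrt D}{\sqrt{x-x_1}+\sqrt D}.
$$

For $\beta-\delta\alpha$ and $t-\tau\alpha$ one has $f(0)=0$ at $\eta=0$. Adding the two legs and using Eq. (19), we find

$$
\alpha=-\bar a\ln\eta+\alpha_0+O(\eta\ln\eta),\qquad
\alpha_0=\bar a\ln\frac{32\,\kappa D^3\Lambda(x_e)\Lambda(x_o)}{u_s\tau\Delta(x_s)} . \tag{20}
$$

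The remainder is a sum of analytic multiples of $\eta\ln\eta$ and $\eta$. The inverse function theorem, applied to the variable $\ln\eta$, therefore allows us to use $(\alpha,c)$ as coordinates for large $\alpha$. In these coordinates

$$
\ln\eta=\frac{\alpha_0-\alpha}{\bar a}+\mathcal E,\qquad
\beta=\delta\alpha+\beta_0+\mathcal E,\qquad
t=\tau\alpha+t_0+\mathcal E . \tag{21}
$$

Here and below, $\mathcal E$ denotes a term which, together with each of its derivatives, is $O(e^{-\gamma\alpha})$ uniformly in $c$, for any $\gamma<\min_c1/\bar a$. The constants are

$$
\begin{pmatrix}\beta_0\\ t_0\end{pmatrix}
=\sum_{x_*=x_e,x_o}\int_{x_s}^{x_*}
\begin{pmatrix}(w-\lambda v)/\Delta-u_s\delta\\ (H-\lambda w)/\Delta-u_s\tau\end{pmatrix}
\frac{dx}{2(x-x_s)\sqrt{\kappa(x-x_1)}} , \tag{22}
$$

with all parameters at their critical values. These integrals are elementary, since the substitution $x=x_1+\zeta^2$ makes them rational.

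Two limiting cases are useful for comparison. The derivation of Eq. (20) also applies at $j=0$. For the Tangherlini black hole with distant endpoints it gives $\bar a=1/\sqrt2$ and $\bar b\equiv\alpha_0-\pi=(\ln32)/\sqrt2-\pi$; compare Ref. [9].

The rays of Ref. [15] have $c=0$. Their photon radius solves $H'\Delta_0=H\Delta_0'$, which for Eq. (4) is

$$
x^4-2(m-2q)x^3+(3q^2+2j^2m)x^2+2j^2q^2x+j^2(j^2m^2+2q^3)=0 . \tag{23}
$$

It is therefore expressible in radicals, and it is independent of $L$ at fixed $(m,q,j)$. This differs from the result of Ref. [15], whose reduced metric, Eq. (17) there, has $g_{\phi\phi}=r^4/4$. The full metric gives $r^2/4$ at $\theta=\pi/2$.

## IV. Lens equation, observables and relativistic images

Represent the three-sphere by unit vectors in $\mathbb C^2$,

$$
Z=e^{i\psi}\big(e^{i\phi/2}\cos\tfrac\theta2,\ e^{-i\phi/2}\sin\tfrac\theta2\big).
$$

Using the $U(2)$ symmetry, we place the observer and the emitter at

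$$
Z_o=(1,0),\qquad Z_e=\big(\rho e^{-i\nu},\,-\sqrt{1-\rho^2}\big).
$$

Here $2\arccos\rho$ is their separation on the base two-sphere, and $\nu$ is their relative phase along the fibre. A ray that arrives with unit angular momentum direction $V=(ic,\sqrt{1-c^2}\,e^{i\chi})$ was emitted at $Z_e=e^{-i\beta}(Z_o\cos\alpha-V\sin\alpha)$. The exact lens equation is therefore

$$
\rho e^{i\nu}=e^{i\beta}(\cos\alpha+ic\sin\alpha),\qquad
\sqrt{1-\rho^2}=e^{i(\chi-\beta)}\sqrt{1-c^2}\,\sin\alpha . \tag{24}
$$

Two consequences hold at every order. First, for $c=0$ the right side of the first equation depends only on $u$ and traces curves in the unit disc. Almost every source therefore has no image with $L_\psi=0$.

Second, let $\rho<1$. Multiply the two equations, divide by $e^{i\chi}$ and take the imaginary part. Using $(1-c^2)\sin^2\alpha=1-\rho^2$, we get

$$
\rho\,(X_1\sin\nu-X_2\cos\nu)=\sqrt{1-\rho^2}\,X_3 . \tag{25}
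$$

All images of the source thus lie in one plane through the centre of the screen.

Now fix $0<\rho<1$, and say that an image has order $n$ if $n\pi<\alpha<(n+1)\pi$. The moduli in Eq. (24) agree precisely when $\cos\alpha+ic\sin\alpha=(-1)^n\rho e^{i\sigma}$ for some angle $\sigma$. This means

$$
\alpha=n\pi+\arccos(\rho\cos\sigma),\qquad
c=\frac{\rho\sin\sigma}{\sqrt{1-\rho^2\cos^2\sigma}}\in[-\rho,\rho]. \tag{26}
$$

The phases then give $\chi=\nu-\sigma$ and the single equation

$$
\Theta_n(\sigma)\equiv\sigma+n\pi+\beta(\alpha,c)=\nu\pmod{2\pi}. \tag{27}
$$

For large $n$, the images of order $n$ correspond one to one to its solutions on the circle. By Eq. (21),

$$
\Theta_n=n\pi[1+\delta(c)]+\sigma+\delta(c)\arccos(\rho\cos\sigma)+\beta_0(c)+\mathcal E . \tag{28}
$$

Hence $(n\pi)^{-1}d\Theta_n/d\sigma$ converges in $C^1$ to

$$
\frac{d\delta}{dc}\,\frac{\rho(1-\rho^2)\cos\sigma}{(1-\rho^2\cos^2\sigma)^{3/2}} .
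$$

By Eq. (18), this limit has exactly two zeros, both simple. For all $n$ beyond some $n_0$, $\Theta_n$ therefore has exactly one maximum and one minimum per period. They lie within $O(1/n)$ of $\sigma=\pi/2$ and $\sigma=3\pi/2$, and their values are

$$
\Theta_n^\pm=\big(n+\tfrac12\big)\pi\,[1+\delta(\pm\rho)]+\beta_0(\pm\rho)+\frac{1\mp1}{2}\pi+O(1/n). \tag{29}
$$

The conditions $\nu=\Theta_n^\pm \pmod{2\pi}$ are the fold caustics of order $n$. The decreasing branch of $\Theta_n$ covers $(\Theta_n^-,\Theta_n^+)$. The next increasing branch covers $(\Theta_n^-,\Theta_n^++2\pi)$. Off the caustics, the number of images of order $n$ is therefore exactly

$$
N_n=1+2\,\#\{l\in\mathbb Z:\ \Theta_n^-<\nu+2\pi l<\Theta_n^+\}. \tag{30}
$$

We can also count the images by inclination. An interval $[c_1,c_2]\subset[-\rho,\rho]$ corresponds to two arcs in $\sigma$, which split into at most four arcs where $\Theta_n$ is monotone. By Eq. (28), the total variation of $\Theta_n$ on them is $2n\pi[\delta(c_2)-\delta(c_1)]+O(1)$. Dividing by $2\pi$ gives, uniformly in $c_1$, $c_2$ and $\nu$,

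$$
N_n(c_1,c_2)=n\,[\delta(c_2)-\delta(c_1)]+O(1). \tag{31}
$$

In particular,

$$
N_n=n\,[\delta(\rho)-\delta(-\rho)]+O(1), \tag{32}
$$

and the coefficient is strictly positive. By Eq. (13), it is the change in slope of the shadow profile $u_s(\lambda)$ between the two extreme inclinations, up to sign.

Every arc in $\sigma$ contains images once $n$ is large, and an image at $(\alpha,c)$ lies at the screen radius

$$
u=u_s\big[1+e^{(\alpha_0-\alpha)/\bar a}(1+\mathcal E)\big]. \tag{33}
$$

The images therefore accumulate on the entire closed curve in which the plane (25) cuts the edge of the shadow. For $j=0$, by contrast, $\beta$ vanishes and Eq. (27) gives one image per order, with only two accumulation points.

The two special source positions are simpler. For $\rho=0$ there is one image of each large order, with $c=0$ and $\alpha=(n+\frac12)\pi$. For $\rho=1$, Eq. (24) requires $c=\pm1$ or $\alpha=n\pi$. In the second case $\chi$ is free, so each solution of $n\pi+\beta(n\pi,c)=\nu\pmod{2\pi}$ with $|c|<1$ is an Einstein ring. Since $\beta(n\pi,c)$ increases with $c$ for large $n$, there are

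$$
\tfrac n2\,[\delta(1)-\delta(-1)]+O(1)
$$

coaxial rings at that value of $\alpha$. They form for every source position along the observer's Hopf fibre.

The relative fluxes of the images are given by $\mu=d\Omega/d\Sigma$, the solid angle of a thin beam at the observer divided by its three-dimensional cross section at the source. The redshift is common to all images. Let $dV$ be the volume element of the unit $S^3$. With respect to $dt\,dx\,dV$ we have $\sqrt{-g}=P^{1/3}/2$, and so $\sqrt{-g}\,|p^x|=E\sqrt R$.

Writing the invariant measure on null momenta in the observer's frame and in coordinates gives

$$
\omega^2d\omega\,d\Omega=\frac{dE\,J^2dJ\,dc\,d\chi}{E\sqrt{R(x_o)}},\qquad \omega=\frac{E}{\sqrt{-g_{tt}(x_o)}} .
$$

At the source, contract the spacetime volume form with the momentum, with $\partial_t$, and with three vectors spanning the beam at $x=x_e$. This gives $E\,d\Sigma=E\sqrt{R(x_e)}\,dV$. Finally, $dV=\rho\,d\rho\,d\nu\,d\arg(Z_e)_2$. Evaluating the Jacobian of $Z_e(\alpha,c,\chi)$ yields $dV=\sin^2\!\alpha\,|W|\,d\alpha\,dc\,d\chi$, where

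$$
W=1+c\,\partial_\alpha\beta+(1-c^2)\cot\alpha\;\partial_c\beta=\frac{d\Theta_n}{d\sigma}.
$$

The last equality uses $d\alpha/d\sigma=c$ and $dc/d\sigma=(1-c^2)\cot\alpha$, which follow from Eq. (26). The exact result is

$$
\mu=\frac{[-g_{tt}(x_o)]^{3/2}\,u^2\,|\partial_\alpha u|}{\sqrt{R(x_o)R(x_e)}\;\sin^2\!\alpha\;|W|}. \tag{34}
$$

In the strong deflection limit,

$$
|\partial_\alpha u|=\frac{u_s}{\bar a}e^{(\alpha_0-\alpha)/\bar a}(1+\mathcal E),\qquad
W=\frac{\tau}{u_s}+(1-c^2)\Big(\alpha\frac{d\delta}{dc}+\frac{d\beta_0}{dc}\Big)\cot\alpha+\mathcal E . \tag{35}
$$

Away from the folds, an image of order $n$ therefore has a flux of order $n^{-1}e^{-n\pi/\bar a(c)}$. For $j=0$ one has $W=1$, and the flux diverges as the inverse square of the misalignment angle. The four-dimensional formula gives only the inverse first power.

As an example, take Eq. (4) with $q=0$, $L=\infty$ and $j_*=2j/\sqrt m\in(0,1)$. At $c=\pm1$ we have $R=x[x^2-u^2x+m(u\mp j)^2]$. This gives $u_s=\sqrt m\,(1+\sqrt{1\mp j_*})$ and $x_s=u_s^2/2$, and then

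$$
\delta(1)-\delta(-1)=\frac1{2\sqrt{1-j_*}}+\frac1{2\sqrt{1+j_*}}-1 .
$$

For $j_*=0.96$, the coefficient in Eq. (32) tends to $13/7$ as $\rho\to1$.

## V. Time delay between the relativistic images

The radial action $\Phi=\int\sqrt{\mathcal R}\,|dx|/(2\Delta)$ is homogeneous of degree one in $(E,J,\ell)$. By Eq. (9), $d\Phi=t\,dE-\alpha\,dJ-\beta\,d\ell$ at fixed end radii. Euler's relation gives $\Phi=Et-J\alpha-\ell\beta$, and comparing differentials yields the exact relation

$$
dt=u\,d\alpha+\lambda\,d\beta . \tag{36}
$$

Consider two images of order about $n$ whose values of $\alpha$ and $\beta$ differ by bounded amounts. Since $\beta=\alpha\delta(c)+O(1)$, Eq. (18) shows that their values of $c$ differ by $O(1/n)$. Join them by a straight segment in the $(\alpha,c)$ plane. Along it, $u$ and $\lambda$ vary by $O(1/n)$, while $\alpha$ and $\beta$ have bounded variation. Integrating Eq. (36) gives

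$$
t_2-t_1=u_s\big[(\alpha_2-\alpha_1)+c\,(\beta_2-\beta_1)\big]+O(1/n). \tag{37}
$$

The first term is the familiar delay of $2\pi u_s$ per loop [4]. The second produces a fine structure within each order. Away from the folds, neighbouring images of the same order have $\alpha_2-\alpha_1=O(1/n)$ and $\beta_2-\beta_1=\pm2\pi+O(1/n)$. Their arrival times therefore differ by $2\pi|c|u_s+O(1/n)$.

Suppose now that the source emits one flash, with $0<\rho<1$. Let $\mathcal N(T)$ count the images of order $n\ge n_0$ received within a coordinate time $T$. By Eq. (21), $|t-n\pi\tau(c)|$ is bounded uniformly over these images. Thus $\mathcal N(T)$ lies between the counts defined by $n\pi\tau(c)\le T'$ for two values $T'=T+O(1)$.

By Eqs. (13) and (18), $d\tau/dc=\lambda\,d\delta/dc$ has the sign of $c$. For each $n$, the condition $n\pi\tau\le T'$ therefore selects an interval of $c$, to which Eq. (31) applies. Only $O(T)$ orders contribute, so either count equals

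$$
\int_{-\rho}^{\rho}\frac{d\delta}{dc}\sum_{n\le T'/(\pi\tau)}n\;dc+O(T).
$$

Performing the sum and inserting Eq. (18), we arrive at

$$
\mathcal N(T)=\frac{T^2}{2\pi^2}\int_{-\rho}^{\rho}\frac{(1+4\bar a^2)\,u_s\,\delta^2}{(1-u_s^2/L^2)\,\tau^3}\,dc+O(T). \tag{38}
$$

The coefficient is strictly positive. It depends only on the shadow and on $\rho$, and not on $\nu$ or on the radii of the source and observer. For $j=0$ one has instead $\mathcal N(T)=T/(\pi u_s)+O(1)$. An arbitrarily small rotation therefore changes the growth from linear to quadratic.

## VI. Conclusion

We have determined the strong lensing of the CLP black holes for all inclinations and for general angular positions of the source and observer. The central result is Eq. (1). For a given AdS radius, it fixes the instability of each photon orbit from the local shape of the shadow, with no knowledge of the mass, spin or charges. It also shows that the precession is strictly monotone in the inclination. Combined with the exact lens equation (24), this gives the caustics (29), the image counts (30) and (32), and the quadratic law (38). The fluxes and delays are given by Eqs. (34) and (37).

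Equations (1), (24), (25), (34) and (36) are exact. The image counts hold beyond an order $n_0$ that depends on the black hole and the endpoints, and we have not estimated it. Since the spacetime and the screen have an extra dimension, we have not attempted a comparison with M87* or Sgr A*. Black holes with unequal spins, and extremal ones with $|\Omega_+|>1/L$, lie outside the present argument.
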